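\documentclass[reqno]{amsart}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\R{{\mathbb R}}
\newcommand\Tma{T_{\mathrm{max}}^\theta}
\newcommand\Cz{{C_0(\R^N)}}

\title[Blowup for a complex Ginzburg-Landau equation]{Short proofs of finite-time blowup for a complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the results of Cazenave, Dickstein and Weissler on blowup for the equation $e^{-i\theta}u_t=\Delta u+|u|^\alpha u$, where $\alpha>0$ and $|\theta|<\pi/2$. Blowup of negative energy solutions, with their estimate of the blow-up time, follows by differentiating the quotient of the mass by the energy once. Their bound uniform in $\theta$ for radial solutions follows by differentiating one more functional and completing a square.
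\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{GL}\tag{GL}
\begin{cases}
e^{-i\theta}u_t=\Delta u+|u|^\alpha u,\\
u(0)=u_0,
\end{cases}
\end{equation}
on $\R^N$, with $\alpha>0$, $|\theta|<\pi/2$ and $u_0\in\Cz\cap H^1(\R^N)$. These assumptions hold throughout. We write $\Tma$ for the maximal existence time, $\|\cdot\|$ for the $L^2$ norm, and
\[
E(v)=\frac12\|\nabla v\|^2-\frac1{\alpha+2}\int|v|^{\alpha+2}
\]
for the energy. Integrals without limits are taken over $\R^N$.

The parameter $\theta$ connects the nonlinear heat equation ($\theta=0$) to the nonlinear Schr\"odinger equation ($\theta=\pm\pi/2$). For the first, Levine~\cite{Le} showed by a concavity argument that negative energy forces blowup. For the second, when $\alpha\ge4/N$, the classical arguments use the variance~\cite{Za,Gl} or, for radial solutions, a truncated variance~\cite{OT}. Liu~\cite{Liu} has recently treated general $H^1$ data when $\alpha=4/N$. For the intermediate values of $\theta$, a partial result was obtained in~\cite{ST}, and the general case is due to Cazenave, Dickstein and Weissler~\cite{CDW}. Extensions to equations with a linear term are given in~\cite{CDF} and in the survey~\cite{CS}.

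Our purpose is to simplify the proofs in~\cite{CDW} without weakening the statements. The basic result of that paper is the following.

\begin{thm}[{\cite[Theorem~1.1]{CDW}}]\label{T1}
If $E(u_0)<0$, then the solution of~\eqref{GL} blows up in finite time, and
\[
\Tma\le\frac{\|u_0\|^2}{\alpha(\alpha+2)\,|E(u_0)|\cos\theta}.
\]
\end{thm}

The proof in~\cite{CDW} follows Haraux and Weissler~\cite{HW} and has two stages. One shows that $|E(u)|/\|u\|^{\alpha+2}$ is nondecreasing, and then one derives and solves a superlinear differential inequality for $\|u\|^2$. We start from the same energy identities, but replace both stages by a single observation: the positive quantity $\|u\|^2/|E(u)|$ decreases with speed at least $\alpha(\alpha+2)\cos\theta$.

The other two theorems of~\cite{CDW} describe $\Tma$ as $\theta\to\pm\pi/2$, with $u_0$ fixed.

\begin{thm}[{\cite[Theorem~1.2]{CDW}}]\label{T2}
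If $\alpha<4/N$, then there is $\delta>0$, depending only on $N$, $\alpha$ and $\|u_0\|$, such that $\Tma\ge\delta/\cos\theta$ whenever $|\theta|<\pi/2$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.5]{CDW}}]\label{T3}
Let $N\ge2$ and $4/N\le\alpha\le4$. If $u_0$ is radial and $E(u_0)<0$, then $\sup_{|\theta|<\pi/2}\Tma<\infty$.
\end{thm}

Theorem~\ref{T2} follows from standard arguments and is included for completeness. Most of the work in~\cite{CDW} goes into Theorem~\ref{T3}, whose proof has three ingredients. We keep the overall strategy, which is to run a truncated variance argument while the mass stays bounded, and we replace each ingredient by a simpler one.

The first ingredient is a formula for the second derivative of the truncated variance, which involves the evolution of a weighted energy. We need only the two Schr\"odinger virial identities, with $(\cos\theta)u_t$ regarded as a source term. The dissipation of the ordinary energy absorbs this source. The second ingredient is a concavity argument comparing $\Tma$ with a stopping time for the mass. We deduce the mass bound directly from Theorem~\ref{T1} and the Cauchy-Schwarz inequality. The third is an estimate of Ogawa-Tsutsumi type, proved in an appendix by constructing a weight with a Lipschitz square root. Our weight is nondecreasing up to a factor $2$, so it can be moved under the integral sign in Strauss's radial inequality~\cite{St}, and its square root is never differentiated.

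Section~\ref{Cauchy} recalls the local theory and the energy identities. The three theorems are proved in Sections~\ref{Blowup}, \ref{Lower} and~\ref{Upper}. Section~\ref{Var} is a complement which those proofs do not use. It shows that radial symmetry and the condition $\alpha\le4$ can be dropped from Theorem~\ref{T3} if $u_0$ has enough decay, a question raised in~\cite[Section~7]{CDW}.

\section{The local Cauchy problem}\label{Cauchy}

From now on we set
\[
c=\cos\theta>0,\qquad s=\sin\theta,\qquad\langle f,g\rangle=\Re\int f\overline g.
\]
The operator $e^{i\theta}\Delta$ generates an analytic semigroup, whose kernel has modulus $(4\pi t)^{-N/2}e^{-c|x|^2/4t}$. The usual contraction argument (see e.g.~\cite[Proposition~2.1]{CS}) provides the unique maximal solution
\[
u\in C([0,\Tma),C_0\cap H^1)\cap C((0,\Tma),H^2)\cap C^1((0,\Tma),L^2)
\]
to which the theorems refer. If $\Tma<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow\Tma$. By uniqueness, $u(t)$ is radial if $u_0$ is. All the functionals of $u(t)$ used below are continuous on $[0,\Tma)$, and we differentiate them only for $t>0$.

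Let
\begin{equation}\label{I}
I(v)=\|\nabla v\|^2-\int|v|^{\alpha+2}=(\alpha+2)E(v)-\frac\alpha2\|\nabla v\|^2.
\end{equation}
Pairing~\eqref{GL} with $u_t$ gives
\begin{equation}\label{En}
\frac d{dt}E(u)=-c\|u_t\|^2.
\end{equation}
Multiplying~\eqref{GL} by $\overline u$ gives $\int u_t\overline u=-e^{i\theta}I(u)$. As in~\cite{CDW}, we use both the real part and the modulus of this identity:
\begin{equation}\label{Ma}
\frac d{dt}\|u\|^2=-2cI(u),\qquad|I(u)|\le\|u\|\,\|u_t\|.
\end{equation}

\section{Proof of Theorem~\ref{T1}}\label{Blowup}

By~\eqref{En}, $E(u)\le E(u_0)<0$, so that $q:=I(u)/E(u)\ge\alpha+2$ by~\eqref{I}. It follows from~\eqref{En} and~\eqref{Ma} that
\[
\frac d{dt}\,\frac{\|u\|^2}{|E(u)|}
=2cq-c\,\frac{\|u\|^2\|u_t\|^2}{E(u)^2}
\le-c\,q(q-2)\le-c\,\alpha(\alpha+2).
\]
Since the quotient stays positive, $c\,\alpha(\alpha+2)\Tma\le\|u_0\|^2/|E(u_0)|$. \qed

\section{Proof of Theorem~\ref{T2}}\label{Lower}

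We may assume $\Tma<\infty$, and we first check that $\|u(t)\|$ is unbounded. Choose $t_n\uparrow\Tma$ such that $S_n:=\|u(t_n)\|_{L^\infty}=\max_{[0,t_n]}\|u\|_{L^\infty}\to\infty$. By Duhamel's formula on $[t_n-h,t_n]$ and the expression of the kernel,
\[
S_n\le Kh^{-N/4}\|u(t_n-h)\|+KhS_n^{\alpha+1},\qquad0<h\le t_n,
\]
with $K=K(N,\theta)$. For large $n$ we may take $h=S_n^{-\alpha}/(2K)$. Then $\|u(t_n-h)\|$ is at least a fixed positive multiple of $S_n^{1-N\alpha/4}$, which tends to infinity.

Next, let $\gamma=2\alpha/(4-N\alpha)$. The inequalities of Gagliardo-Nirenberg and Young give
\[
\int|u|^{\alpha+2}\le C_1\|\nabla u\|^{\frac{N\alpha}2}\|u\|^{\alpha+2-\frac{N\alpha}2}\le\|\nabla u\|^2+C_2\|u\|^{2+2\gamma},
\]
with constants depending only on $N$ and $\alpha$. Hence $\frac d{dt}(1+\|u\|^2)^{-\gamma}\ge-2\gamma C_2c$ by~\eqref{Ma}. Since $\|u\|$ is unbounded, we conclude that $2\gamma C_2c\,\Tma\ge(1+\|u_0\|^2)^{-\gamma}$. \qed

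\section{Proof of Theorem~\ref{T3}}\label{Upper}

With $F=\Delta u+|u|^\alpha u$, equation~\eqref{GL} is a Schr\"odinger equation with a source:
\begin{equation}\label{Sch}
isu_t=-F+cu_t.
\end{equation}
We begin with the classical virial computation for~\eqref{Sch}. Given a smooth function $\Psi\ge0$ which is constant outside a ball, set
\begin{gather*}
V(v)=\int\Psi|v|^2,\qquad J(v)=\Im\int\overline v\,\nabla\Psi\cdot\nabla v,\qquad Av=2\nabla\Psi\cdot\nabla v+(\Delta\Psi)v,\\
P(v)=2\int(D^2\Psi\,\nabla v)\cdot\nabla\overline v-\frac\alpha{\alpha+2}\int\Delta\Psi\,|v|^{\alpha+2}-\frac12\int\Delta^2\Psi\,|v|^2.
\end{gather*}

\begin{lem}\label{Lvir}
For $0<t<\Tma$,
\begin{equation}\label{vir}
s\frac d{dt}V(u)=2J(u)+2c\langle i\Psi u,u_t\rangle,\qquad
s\frac d{dt}J(u)=P(u)+c\langle Au,u_t\rangle.
\end{equation}
\end{lem}

\begin{proof}
We have $\frac d{dt}V(u)=2\langle i\Psi u,iu_t\rangle$. Since $J(v)=\frac12\langle Av,iv\rangle$ and $A$ is skew-symmetric, we also have $\frac d{dt}J(u)=\langle Au,iu_t\rangle$. In view of~\eqref{Sch}, it suffices to show that
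\begin{equation}\label{ibp}
-\langle i\Psi u,F\rangle=J(u),\qquad-\langle Au,F\rangle=P(u).
\end{equation}
The first identity is one integration by parts. For the second, write $-\langle Au,F\rangle=\langle\nabla Au,\nabla u\rangle-\langle Au,|u|^\alpha u\rangle$ and integrate the pointwise identities
\begin{align*}
\Re(\nabla Au\cdot\nabla\overline u)&=2(D^2\Psi\,\nabla u)\cdot\nabla\overline u+\nabla\cdot(|\nabla u|^2\nabla\Psi)+\tfrac12\nabla\Delta\Psi\cdot\nabla|u|^2,\\
\Re(|u|^\alpha\overline u\,Au)&=\tfrac\alpha{\alpha+2}\Delta\Psi\,|u|^{\alpha+2}+\tfrac2{\alpha+2}\nabla\cdot(|u|^{\alpha+2}\nabla\Psi).\qedhere
\end{align*}
\end{proof}

Next, Theorem~\ref{T1} controls the solution on a fixed fraction of its life span.

\begin{lem}\label{Lmass}
Let $E(u_0)<0$, $\kappa=\alpha(\alpha+2)$ and $\tau=\frac\kappa{\kappa+4}\Tma$. Then
\begin{equation}\label{mass}
\sup_{0\le t\le\tau}\|u(t)\|\le2\|u_0\|,\qquad c\int_0^\tau\|\nabla u\|^2\,dt\le\frac3\alpha\|u_0\|^2.
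\end{equation}
\end{lem}

\begin{proof}
Let $t\le\tau$, that is, $4t\le\kappa(\Tma-t)$. Theorem~\ref{T1} with initial value $u(t)$ yields $4ct|E(u(t))|\le\|u(t)\|^2$. Moreover, $\frac d{dt}\|u\|\le c\|u_t\|$ by~\eqref{Ma}. Therefore, by the Cauchy-Schwarz inequality and~\eqref{En},
\[
\|u(t)\|-\|u_0\|\le c\int_0^t\|u_t\|\le\bigl(ct\,|E(u(t))|\bigr)^{1/2}\le\tfrac12\|u(t)\|.
\]
This is the first bound. The second follows, because $\frac d{dt}\|u\|^2\ge\alpha c\|\nabla u\|^2$ by~\eqref{I} and~\eqref{Ma}.
\end{proof}

It remains to choose $\Psi$. The following estimate goes back to Ogawa and Tsutsumi~\cite{OT}, and corresponds to~\cite[Lemma~5.3]{CDW}. The use of monotonicity in the averaging step~\eqref{avg} also appears in~\cite[Appendix~A]{Liu}.

\begin{lem}\label{Lwt}
Let $N\ge2$, $4/N\le\alpha\le4$ and $a,M>0$. One can choose $\Psi$ so that $P(v)\le4E(v)+a$ for every radial $v\in\Cz\cap H^1(\R^N)$ with $\|v\|\le M$.
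\end{lem}

\begin{proof}
Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$, define $\Psi$ as a function of $r=|x|$ by
\begin{equation}\label{Psi}
\Psi(0)=0,\qquad\Psi'(r)=2R\int_{r/(2R)}^{r/R}\chi.
\end{equation}
Then $\Psi\ge0$, $\Psi=r^2/2$ for $r\le R$, $\Psi$ is constant for $r\ge4R$, and $|\Delta^2\Psi|\le CR^{-2}$ by scaling. The function
\[
m(r):=1-\Psi''(r)=1-2\chi\Bigl(\frac rR\Bigr)+\chi\Bigl(\frac r{2R}\Bigr)
\]
takes values in $[0,2]$, vanishes on $[0,R]$, is nondecreasing on $[0,2R]$, and is at least $1$ on $[2R,\infty)$. Thus
\begin{equation}\label{mono}
m(r)\le2m(\rho)\quad\text{for }r\le\rho,
\end{equation}
and consequently
\begin{equation}\label{avg}
\frac4\alpha-\Delta\Psi\le N-\Delta\Psi=m+\frac{N-1}r\int_0^rm\le2Nm.
\end{equation}
Let $D=\int m|v_r|^2$. Since $(D^2\Psi\,\nabla v)\cdot\nabla\overline v=\Psi''|v_r|^2$ for radial $v$, we deduce from~\eqref{avg} that
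\begin{equation}\label{PE}
P(v)-4E(v)\le-2D+2N\int m|v|^{\alpha+2}+CR^{-2}M^2.
\end{equation}
If $\rho\ge r\ge R$, then $\rho^{N-1}\ge R$. Hence, by~\eqref{mono} and the Cauchy-Schwarz inequality,
\[
m(r)|v(r)|^4\le m(r)\Bigl(2\int_r^\infty|v||v_r|\,d\rho\Bigr)^2\le8\Bigl(\int_r^\infty\sqrt m\,|v||v_r|\,d\rho\Bigr)^2\le CR^{-2}M^2D
\]
for $r\ge R$, while $m(r)=0$ for $r\le R$. As $0<\alpha\le4$, we have $|v|^\alpha\le\varepsilon+C_\varepsilon|v|^4$ for every $\varepsilon>0$, and so
\[
\int m|v|^{\alpha+2}\le2\varepsilon M^2+CC_\varepsilon R^{-2}M^4D.
\]
Insert this in~\eqref{PE}, and choose first $\varepsilon$ small and then $R$ large.
\end{proof}

The functional $L$ below is modeled on the pseudo-conformal energy of Ginibre and Velo~\cite{GV}. Powers of $\tau-t$ are the usual time weights of the test function method~\cite{MP}.

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $\Psi$ from Lemma~\ref{Lwt} with $a=|E(u_0)|$ and $M=2\|u_0\|$. Neither $\Psi$ nor the constants $C$ below depend on $\theta$. With $\tau$ as in Lemma~\ref{Lmass} and $\sigma=\tau-t$, set
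\[
L(t)=\sigma^4E(u)+s\sigma^3J(u)+\tfrac32s^2\sigma^2V(u),\qquad0\le t\le\tau.
\]
We differentiate using~\eqref{En} and~\eqref{vir}. The terms containing $J$ cancel, which leaves
\[
L'=\sigma^3\bigl(P(u)-4E(u)\bigr)-3s^2\sigma V(u)+c\langle\sigma Au+3is\Psi u,\sigma^2u_t\rangle-c\|\sigma^2u_t\|^2.
\]
Lemma~\ref{Lwt} applies to $u(t)$ by~\eqref{mass}. Since $V\ge0$ and $\langle f,g\rangle-\|g\|^2\le\frac14\|f\|^2$, we obtain
\[
L'\le a\sigma^3+\frac c4\|\sigma Au+3is\Psi u\|^2\le a\sigma^3+C(1+\tau)^2\,c\|u\|_{H^1}^2.
\]
Now $c\int_0^\tau\|u\|_{H^1}^2\,dt\le C(1+\tau)$ by~\eqref{mass}, and $L(0)\le-a\tau^4+C(1+\tau)^3$. Therefore
\[
0=L(\tau)\le-\tfrac34a\tau^4+C(1+\tau)^3.
\]
This bounds $\tau$, and hence $\Tma=\frac{\kappa+4}\kappa\tau$, independently of $\theta$.
\end{proof}

\section{A comment on the hypotheses of Theorem~\ref{T3}}\label{Var}

In~\cite[Section~7]{CDW}, the authors try to remove radial symmetry and the condition $\alpha\le4$ for $u_0\in C_{\mathrm c}^\infty(\R^N)$, and they show that the weighted interpolation inequality required by their argument is then false. That inequality can be avoided by keeping the dissipative term in their variance identity and completing a square as above.

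\begin{prop}
Let $N\ge1$ and $\alpha\ge4/N$. If $E(u_0)<0$ and both $|x|u_0$ and $|x|\nabla u_0$ belong to $L^2$, then $\sup_{|\theta|<\pi/2}\Tma<\infty$.
\end{prop}

\begin{proof}
Let $\tau$ and $\sigma$ be as above, and let $\Psi$ be given by~\eqref{Psi} with $R\ge1$ arbitrary. Since $|\Psi''|\le1$, we have $\Psi\le|x|^2/2$ and $|\nabla\Psi|\le|x|$, and the eigenvalues of $D^2\Psi$ lie in $[-1,1]$. Set $g=c\|\sqrt\Psi\,u_t\|$ and
\begin{align*}
Z&=\langle\Psi u,F\rangle=\int\Psi\bigl(|u|^{\alpha+2}-|\nabla u|^2\bigr)+\frac12\int\Delta\Psi\,|u|^2,\\
W&=\int\Psi\Bigl(|\nabla u|^2-\frac2{\alpha+2}|u|^{\alpha+2}\Bigr)-\frac12\int\Delta\Psi\,|u|^2,\qquad Y=sJ+cW.
\end{align*}
From $u_t=(c+is)F$ and~\eqref{ibp} we get $\frac12V'=cZ+sJ$. Moreover, $W'=-\langle2\Psi F+Au,u_t\rangle$. Together with~\eqref{vir}, this gives
\[
Y'=P-2g^2,\qquad\tfrac12V'-Y=c(Z-W),
\]
which is the identity of~\cite[Lemma~5.1]{CDW} written as a system. Let $\beta=\frac{\alpha+4}{\alpha+2}$. We have $cZ\le g\sqrt V$, because $|F|=|u_t|$, and
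\[
Z-W=\beta Z+\frac\alpha{\alpha+2}\int\Bigl(\frac12\Delta\Psi\,|u|^2-\Psi|\nabla u|^2\Bigr)\le\beta Z+2N\|u_0\|^2
\]
on $[0,\tau]$, by~\eqref{mass}. Since $\beta<2$, we can fix an integer $k\ge2$ with $k\beta^2\le4(k-1)$. The function $\Lambda=\sigma^kY+\frac k2\sigma^{k-1}V$ satisfies
\[
\Lambda'\le\sigma^kP+2Nk\sigma^{k-1}\|u_0\|^2-\sigma^{k-2}\Bigl[2\sigma^2g^2-k\beta\sigma g\sqrt V+\frac{k(k-1)}2V\Bigr],
\]
and the bracket is nonnegative by the choice of $k$. The decay of $u_0$ gives $\Lambda(0)\le C(1+\tau)^k$. Hence, with $C$ independent of $\theta$ and $R$,
\[
0=\Lambda(\tau)\le C(1+\tau)^k+\int_0^\tau\sigma^kP(u)\,dt.
\]
Let $R\to\infty$ with $\theta$ fixed. Since $u$ is bounded in $C_0\cap H^1$ on $[0,\tau]$, $P(u)$ converges boundedly to $2\|\nabla u\|^2-\frac{N\alpha}{\alpha+2}\int|u|^{\alpha+2}$, which is at most $4E(u)\le4E(u_0)$. Thus $\frac4{k+1}|E(u_0)|\tau^{k+1}\le C(1+\tau)^k$, and $\tau$ is bounded independently of $\theta$.
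\end{proof}

\end{document}
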